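\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[A priori estimates for a quadratic dNLS by positivity]{A priori estimates for a quadratic derivative NLS:\\ an elementary proof by positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Klaus's a priori estimates in $H^s(\R)$, $-\frac12<s<0$, for $iq_t+\frac1{\sqrt3}q_{xx}+2i\bar q\bar q_x=0$. In suitable real coordinates the Jost solution has three positive components. Differentiating the logarithms of their product and of their sum gives lower and upper bounds for a conserved quantity, for data of any size. The proof needs no operator determinant, smallness condition or bootstrap. It also lowers the exponent in the estimate from $|s|/(1-2|s|)$ to $|s|/(1-|s|)$.
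\end{abstract}

\maketitle

\section{Introduction}

We consider the integrable equation
\begin{equation}\label{eq}
iq_t+\tfrac1{\sqrt3}\,q_{xx}+2i\bar q\bar q_x=0,\qquad x\in\R .
\end{equation}
Its scaling-critical Sobolev exponent is $-\frac12$. A \emph{Schwartz solution} is a solution that is a smooth map from a time interval containing $0$ into $\mathcal S(\R)$. We write
\[
\|f\|_{H^s_\kappa}^2=\int(\kappa^2+\xi^2)^s|\hat f(\xi)|^2\,d\xi,\qquad H^s=H^s_1 .
\]

\subsection*{Previous results}
Gr\"unrock \cite{Gr} proved that \eqref{eq} is globally well-posed in $L^2$. The equation has a $3\times3$ Lax pair \cite{Le} and a Miura map to the good Boussinesq equation \cite{CL}. Below $L^2$, the best result we know is the main theorem of Klaus \cite[Theorem 1]{Kl}. It states that for $-\frac12<s<0$, Schwartz solutions satisfy
\begin{equation}\label{klaus}
\|q(t)\|_{H^s}\le C_s\bigl(1+\|q(0)\|_{H^s}\bigr)^{\frac{|s|}{1-2|s|}}\|q(0)\|_{H^s}.
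\end{equation}
The full statement \cite[Section 5]{Kl} adds that
\begin{equation}\label{klaus2}
\|q(t)\|_{H^s_\kappa}\le C_s\|q(0)\|_{H^s_\kappa}\quad\text{if $\kappa$ is large in terms of }\|q(0)\|_{H^s}.
\end{equation}

Klaus follows the method of Killip, Vi\c san and Zhang \cite{KVZ}. He constructs the transmission coefficient and shows that it is conserved. He identifies its inverse with a renormalized Fredholm determinant, by computing the Green's function and the functional derivatives of both sides. He then expands the logarithm of the determinant in traces, evaluates the quadratic term, bounds the other terms by Hilbert--Schmidt norms for large spectral parameter, and closes a bootstrap in time. We know of no other proof. The recent a priori estimates for the good Boussinesq equation \cite{CS,HG} also rest on perturbation determinants.

\subsection*{What is new}
We prove the following theorem using only linear ODE, elementary inequalities and Plancherel's theorem.

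\begin{theorem}\label{main}
Let $-\frac12<s<0$. For every Schwartz solution of \eqref{eq}, every $\kappa>0$ and every $t$,
\begin{equation}\label{new}
\|q(t)\|_{H^s_\kappa}\le C_s\Bigl(1+\kappa^{-\frac12-s}\|q(0)\|_{H^s_\kappa}\Bigr)^{\frac{|s|}{1-|s|}}\|q(0)\|_{H^s_\kappa}.
\end{equation}
\end{theorem}

Taking $\kappa\ge1$ with $\kappa^{\frac12+s}\ge\|q(0)\|_{H^s}$ gives \eqref{klaus2}. Taking $\kappa=1$ gives \eqref{klaus} with a smaller exponent, which stays below $1$ as $s\downarrow-\frac12$.

Of the steps listed above we keep only the first, the construction and conservation of the transmission coefficient (Section \ref{s:cons}). The determinant and its analysis are replaced by Proposition \ref{key}, a pair of inequalities valid for data of any size. Their validity for large data is also what produces the exponent. Deducing an $H^s$ bound from \eqref{klaus2}, as in the last step of \cite[Section 5]{Kl}, costs a factor $\kappa^{|s|}$ with $\kappa^{\frac12+s}\approx1+\|q(0)\|_{H^s}$, and this by itself yields twice the exponent stated in \eqref{klaus}.

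The determinant identity is the second theorem of \cite{Kl}. We do not use it. For completeness, the appendix derives it by the known argument of \cite{GM}; nothing in the appendix is claimed as new.

\subsection*{Sources of the ideas}
Controlling Sobolev norms by weighted sums or integrals of the logarithm of the transmission coefficient is due to \cite{KVZ} and to Koch and Tataru \cite{KT}. The cyclic form of the Lax pair comes from the classical factorization of third order operators; see Fordy and Gibbons \cite{FG}. Conserved densities obtained from a Riccati equation go back to Miura, Gardner and Kruskal \cite{MGK}. For KdV, positive solutions and the Miura map were used at negative regularity in \cite{KPST,BK}. No result of these papers is needed below.

\subsection*{Notation}
The indices $i,j$ run over $\Z/3\Z$, $\one=(1,1,1)$, and a prime denotes $\partial_x$. Implicit constants are absolute, except in Section \ref{s:end}, where they depend on $s$.

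\section{The positive Jost solution}\label{s:cons}

With $\omega=e^{2\pi i/3}$, define the real vector $v=(v_0,v_1,v_2)$ by
\[
v_j=-2\re(\omega^{-j}q).
\]
Then $\sum_jv_j=0$ and $|v|^2=6|q|^2$. Since $(1-\partial_x^2)^{s/2}$ commutes with complex conjugation, also $\|v\|_{H^s}^2=6\|q\|_{H^s}^2$. For $k>0$ consider the system
\begin{equation}\label{ode}
m_j'=v_jm_j+k(m_{j+1}-m_j).
\end{equation}
Up to sign conventions and a factor $e^{kx}$, this is the spectral problem for \eqref{eq}, written in the basis that diagonalizes the potential.

\begin{lemma}\label{jost}
Let $q\in\mathcal S(\R)$ and $k>0$. The only solution of \eqref{ode} that tends to $0$ at $-\infty$ is zero. There is a unique solution with $m(-\infty)=\one$. Its components are positive, and $m(+\infty)=e^{\alpha_k}\one$ for some number $\alpha_k=\alpha_k(q)\ge0$.
\end{lemma}

\begin{proof}
The matrix $G$ given by $(Gm)_j=m_{j+1}-m_j$ is normal, with eigenvalues $0$, $\omega-1$, $\bar\omega-1$. Hence $m\cdot Gm\le0$, and for $\tau\ge0$ the matrices $e^{\tau G}$ are contractions that converge to the projection onto $\R\one$ as $\tau\to\infty$. Every solution satisfies $(|m|^2)'\le2|v||m|^2$, so Gronwall's inequality gives the uniqueness statements.

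On the space $C_b$ of bounded continuous functions, the Volterra operator
\[
Kf(x)=\int_{-\infty}^xe^{k(x-y)G}\diag(v(y))f(y)\,dy
\]
satisfies $\|K^n\|\le\|v\|_{L^1}^n/n!$. Thus $m=(1-K)^{-1}\one$ is a bounded solution of \eqref{ode} with $m(-\infty)=\one$. By dominated convergence, $m(+\infty)=a\one$ for some $a\in\R$.

As long as all components are positive we have $m_j'\ge(v_j-k)m_j$, so there is no first point at which one of them vanishes. Finally, by $\sum v_j=0$ and the arithmetic--geometric mean inequality,
\[
\bigl(\log(m_0m_1m_2)\bigr)'=k\sum_j\Bigl(\frac{m_{j+1}}{m_j}-1\Bigr)\ge0 .
\]
Hence $a\ge1$.
\end{proof}

\begin{lemma}\label{cons}
If $q$ is a Schwartz solution of \eqref{eq}, then $\alpha_k(q(t))$ does not depend on $t$.
\end{lemma}

\begin{proof}
Equation \eqref{eq} reads $q_t=(\frac i{\sqrt3}q'-\bar q^2)'$, and
\[
\tfrac13(v_{j-1}-v_{j+1})=-2\re\bigl(\omega^{-j}\tfrac i{\sqrt3}q\bigr),\qquad
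v_j^2-2|q|^2=2\re(\omega^{-j}\bar q^2).
\]
Put $W_j=\frac23(v_{j-1}-v_j)'-2|q|^2$. Using $\sum v_j=0$, we obtain
\[
\partial_tv_j=(v_j'+v_j^2+W_j)',\qquad W_{j+1}-W_j=2v_j'.
\]
Therefore the operators $L_j=\partial_x+k-v_j$ and $P_j=\partial_t-\partial_x^2-2k\partial_x-W_j$ satisfy
\begin{align*}
L_jP_j-P_{j+1}L_j&=[L_j,P_j]+2v_j'L_j\\
&=\bigl((\partial_tv_j)-v_j''-W_j'-2v_j'(\partial_x+k)\bigr)+2v_j'(\partial_x+k-v_j)=0 .
\end{align*}

The map $t\mapsto m=(1-K)^{-1}\one$ is smooth with values in $C_b$. So $\partial_t$ commutes with the limits $x\to\pm\infty$, and by \eqref{ode} the function $m$ is smooth in $(t,x)$. Also $m',m''\to0$ as $x\to\pm\infty$, by \eqref{ode} and its derivative. Hence the vector with components $n_j=P_jm_j$ has the limits
\[
n(-\infty)=0,\qquad n(+\infty)=(\partial_te^{\alpha_k})\one .
\]
System \eqref{ode} says that $L_jm_j=km_{j+1}$. Thus $L_jn_j=P_{j+1}L_jm_j=kn_{j+1}$, that is, $n$ also solves \eqref{ode}. By Lemma \ref{jost}, $n=0$.
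\end{proof}

\section{Two inequalities}

We compare $\alpha_k$ with local integrals of $v$. For $h,N>0$ put
\[
\delta_hf(x)=f(x+h)-f(x),\qquad I_hf(x)=\int_x^{x+h}f(y)\,dy,\qquad d_N=d_N(q)=\sqrt N\,\|I_{1/N}v\|_{L^2}.
\]

\begin{proposition}\label{key}
For all $q\in\mathcal S(\R)$ and $k>0$,
\begin{align}
d_N^2&\lesssim\frac kN\,\alpha_k+\alpha_k^2\qquad(0<N\le k),\label{lower}\\
\sqrt{\alpha_k}&\lesssim d_k+d_{2k}+d_{4k}+\cdots.\label{upper}
\end{align}
\end{proposition}

\begin{proof}
Write $\alpha=\alpha_k$, and let $m$ be the positive solution of Lemma \ref{jost}.

\smallskip\noindent
\emph{The product of the components gives \eqref{lower}.} Define
\[
\ell=\tfrac13\log(m_0m_1m_2),\qquad \rho=\ell',\qquad z_j=\log m_j-\ell,\qquad w_j=z_{j+1}-z_j .
\]
Then $\int\rho=\alpha$ and $\sum z_j=\sum w_j=0$. Let $\varepsilon_j=e^{w_j}-1-w_j\ge0$. Dividing \eqref{ode} by $m_j$ gives $(\log m_j)'=v_j+kw_j+k\varepsilon_j$, so
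\[
\rho=\frac k3\sum_j\varepsilon_j,\qquad z_j'-v_j=kw_j+k\varepsilon_j-\rho .
\]
Let $M=\max_jw_j$. Since $\sum w_j=0$, we have $M\ge0$ and $|w_j|\le2M$. Since $3z_j=w_{j-1}-w_j$, also $|z|\lesssim M$. Moreover $\frac12M^2\le e^M-1-M\le3\rho/k$. It follows that
\begin{equation}\label{z}
\|z\|_{L^2}^2\lesssim\alpha/k,\qquad |z'-v|\lesssim\sqrt{k\rho}+\rho .
\end{equation}
Integrate the second bound over $[x,x+h]$ and use Cauchy--Schwarz. With $r=I_h\rho$, this gives
\begin{equation}\label{incr}
|\delta_hz-I_hv|\lesssim\sqrt{khr}+r,\qquad\text{where}\quad 0\le r\le\alpha,\quad\int r=h\alpha .
\end{equation}
By \eqref{z} and \eqref{incr},
\[
\|I_hv\|_{L^2}^2\lesssim\alpha/k+kh^2\alpha+h\alpha^2 .
\]
For $h=1/N\ge1/k$ the first term is at most the second, and \eqref{lower} follows.

\smallskip\noindent
\emph{The sum of the components gives \eqref{upper}.} Adding the three equations \eqref{ode} gives $(\sum m_j)'=v\cdot m$. Divide by $\sum m_j$, integrate over $\R$, and use $\sum v_j=0$ to get
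\begin{equation}\label{pair}
\alpha=\int v\cdot b\,dx,\qquad b_j=\frac{m_j}{\sum_im_i}-\frac13=\frac{e^{z_j}}{\sum_ie^{z_i}}-\frac13 .
\end{equation}
As a function of $z\in\R^3$, $b$ is bounded, has bounded derivative, and vanishes at $z=0$. Hence $\|b\|_{L^2}\lesssim\sqrt{\alpha/k}$. For $h\le1/k$, \eqref{incr} gives
\[
|\delta_hb|\lesssim\min\bigl(1,\ |I_hv|+\sqrt r+r\bigr)\lesssim|I_hv|+\sqrt r ,
\]
as one sees by separating the cases $r\le1$ and $r>1$. Therefore
\begin{equation}\label{db}
\sqrt N\,\|\delta_{1/N}b\|_{L^2}\lesssim d_N+\sqrt\alpha\qquad(N\ge k).
\end{equation}

The averages $A_N=NI_{1/N}v$ have norm $\|A_N\|_{L^2}=\sqrt N\,d_N$ and converge to $v$ in $L^2$ as $N\to\infty$. They satisfy $A_N-A_{N/2}=-\frac12\delta_{1/N}A_N$, so
\[
v=A_k-\frac12\sum_{N=2k,4k,\dots}\delta_{1/N}A_N .
\]
Insert this in \eqref{pair} and move each difference onto $b$. If $D$ denotes the right side of \eqref{upper}, then Cauchy--Schwarz and \eqref{db} give
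\[
\alpha\lesssim d_k\sqrt\alpha+\sum_{N=2k,4k,\dots}d_N\bigl(d_N+\sqrt\alpha\bigr)\le D\sqrt\alpha+D^2 .
\]
Thus $\sqrt\alpha\lesssim D$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:end}

The function $\tilde q(t,x)=\kappa^{-1}q(\kappa^{-2}t,\kappa^{-1}x)$ also solves \eqref{eq}, and $\|\tilde q(\kappa^2t)\|_{H^s}=\kappa^{-\frac12-s}\|q(t)\|_{H^s_\kappa}$. So we may assume $\kappa=1$. Let $\theta=s+\frac12>0$, and let $N,k,\lambda$ range over $\{1,2,4,\dots\}$.

By Plancherel's theorem,
\begin{equation}\label{norm}
\sum_NN^{2\theta}d_N^2=\int\sum_NN^{2s}\Bigl(\frac{\sin(\xi/2N)}{\xi/2N}\Bigr)^2|\hat v(\xi)|^2\,d\xi\approx\|q\|_{H^s}^2 .
\end{equation}
Indeed, in the inner sum the terms with $N\ge|\xi|$ are comparable to $N^{2s}$, so their total is comparable to $(1+\xi^2)^s$. The other terms occur only if $|\xi|>1$, and their total is at most $4\xi^{-2}\sum_{N<|\xi|}N^{2s+2}\lesssim|\xi|^{2s}$.

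Let $R=\|q(0)\|_{H^s}$. By Lemma \ref{cons}, the numbers $\alpha_k$ do not depend on time. At time $0$, \eqref{upper} reads
\[
k^\theta\sqrt{\alpha_k}\lesssim\sum_{n\ge0}2^{-n\theta}(2^nk)^\theta d_{2^nk}(q(0)).
\]
The triangle inequality in $\ell^2$ and \eqref{norm} then give
\[
\sum_kk^{2\theta}\alpha_k\lesssim R^2 .
\]
Hence, for every $\lambda$,
\[
\sup_N\alpha_{\lambda N}\le\sum_NN^{2\theta}\alpha_{\lambda N}\lesssim\lambda^{-2\theta}R^2 .
\]
At time $t$, use \eqref{norm} and then \eqref{lower} with $k=\lambda N$:
\[
\|q(t)\|_{H^s}^2\lesssim\sum_N(\lambda+\alpha_{\lambda N})N^{2\theta}\alpha_{\lambda N}
\lesssim\bigl(\lambda+\lambda^{-2\theta}R^2\bigr)\lambda^{-2\theta}R^2
=\bigl(1+\lambda^{-2-2s}R^2\bigr)\lambda^{-2s}R^2 .
\]
Choose the smallest $\lambda$ with $\lambda^{1+s}\ge R$. Then $\lambda\le2(1+R)^{1/(1+s)}$, and
\[
\|q(t)\|_{H^s}\lesssim\lambda^{|s|}R\lesssim(1+R)^{\frac{|s|}{1-|s|}}R .
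\]
This proves Theorem \ref{main}.\qed

\appendix
\section{The determinant identity}

This appendix is independent of the rest of the paper. The proposition below contains the second theorem of \cite{Kl}, whose full statement in \cite[Section 6]{Kl} concerns compactly supported potentials satisfying a smallness condition. Identities of this kind were proved by Gesztesy and Makarov \cite{GM} and by Gesztesy, Latushkin and Makarov \cite{GLM}. We follow \cite[Section 3]{GM}, which builds on the ``Volterra plus finite rank'' decomposition of Gohberg, Goldberg and Kaashoek.

\begin{proposition}
Let $J=\diag(\omega_1,\dots,\omega_n)$ have trace zero, where $\omega_1,\dots,\omega_l$ have positive real part and the other entries have negative real part. Let $k>0$, and let $U\in C_c^\infty(\R;\C^{n\times n})$ have zero diagonal. Let $\Phi^\pm$ be the matrix solutions of $\Phi'=(kJ+U)\Phi$ that equal $e^{kJx}$ near $\pm\infty$. Then their columns satisfy
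\[
\det(\Phi_1^-|\cdots|\Phi_l^-|\Phi_{l+1}^+|\cdots|\Phi_n^+)={\det}_2\bigl(1-(\partial_x-kJ)^{-1}U\bigr).
\]
\end{proposition}

\begin{proof}
Let $U$ be supported in $[x_0,x_1]$. The Hilbert--Schmidt operator $(\partial_x-kJ)^{-1}U$ annihilates functions that vanish on this interval, so we may compute the determinant on $L^2([x_0,x_1];\C^n)$. Let $E$ consist of the first $l$ columns of the identity matrix. The kernel of $(\partial_x-kJ)^{-1}$ is $e^{kJx}(1_{x>y}-EE^T)e^{-kJy}$. Hence $(\partial_x-kJ)^{-1}U=H-XY$, where
\[
Hf(x)=\int_{x_0}^xe^{kJ(x-y)}Uf\,dy,\qquad Xc=e^{kJx}Ec,\qquad Yf=E^T\!\int_{x_0}^{x_1}e^{-kJy}Uf\,dy .
\]
The Volterra operator $H$ has spectrum $\{0\}$, so ${\det}_2(1-H)=1$. Also $\tr XY=\tr YX=0$, because $U$ has zero diagonal. The standard product rule for ${\det}_2$ gives
\begin{align*}
{\det}_2(1-H+XY)&={\det}_2(1-H)\,\det\bigl(1+(1-H)^{-1}XY\bigr)\,e^{-\tr XY}\\
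&={\det}_{\C^l}\bigl(1+Y(1-H)^{-1}X\bigr).
\end{align*}
Now $(1-H)^{-1}X=\Phi^-E$ and $(e^{-kJy}\Phi^-)'=e^{-kJy}U\Phi^-$. So the last matrix equals $Z=E^Te^{-kJx_1}\Phi^-(x_1)E$.

The Wronskian in the statement is constant, since $\tr(kJ+U)=0$. Evaluate its matrix at $x_1$ and multiply on the left by $e^{-kJx_1}$, which has determinant $1$. The result is block triangular, with diagonal blocks $Z$ and the identity. So the Wronskian also equals $\det Z$.
\end{proof}

\end{document}
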